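\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{A short proof of Plaut's theorem on boundaries of geodesically complete CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Plaut showed that a condition on spaces of directions forces the connected boundary of a proper, geodesically complete, locally conical CAT(0) space to be weakly chained, so that the space is semistable at infinity. We prove this directly from the definition of weakly chained.
\end{abstract}

\section{Introduction}

Boundaries of CAT(0) spaces are less well behaved than boundaries of hyperbolic groups. A one-ended hyperbolic group has a well-defined boundary, which is a Peano continuum (\cite{BM}, \cite{SW}), whereas Croke-Kleiner (\cite{CK}) found a group acting geometrically on CAT(0) spaces whose boundaries are not homeomorphic. Something weaker than local connectedness may still hold in general. For a proper CAT(0) space $X$ with connected boundary $\partial X$, three conditions are equivalent: $X$ is semistable at infinity, $\partial X$ is pointed $1$-movable, and $\partial X$ is weakly chained (\cite{GS}, Theorem 3.1; \cite{PWC}; \cite{L}). Shepherd (\cite{Sh}) established semistability for cubulated groups, but as far as we know the general cocompact case is open; see \cite{Mi} for a survey.

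Plaut (\cite{P}, Theorem 2) gave a sufficient condition in terms of spaces of directions. We prove his theorem using only elementary comparison geometry and the definition of weakly chained, which is recalled in Section \ref{chains}. Fix $x_{0}\in X$ and write $|x|:=d(x_{0},x)$. A \textit{ray} will always be a unit speed geodesic ray starting at $x_{0}$. We say that a point $x\neq x_{0}$ \textit{can be bypassed} if for any two rays through $x$ there is a compact connected set $P$ of diameter less than $1$ that meets both rays and satisfies $|p|>|x|$ for all $p\in P$. Such a set is a \textit{bypass}. Recall that $X$ is \textit{geodesically complete} if every non-constant geodesic segment extends to a geodesic line.

\begin{theorem}
\label{crit}Let $X$ be a proper, geodesically complete CAT(0) space with connected boundary. If every point outside some bounded set can be bypassed, then $\partial X$ is weakly chained.
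\end{theorem}

To state Plaut's theorem, let $S_{o}$ be the space of directions at $o$, with the angle metric $\alpha$. Balls $B(o,\rho)$ are open. A closed ball $\overline{B(o,\rho)}$ in $X$ is a \textit{local cone}, with \textit{apex} $o$ and \textit{cone radius} $\rho$, if it embeds isometrically in the Euclidean cone over $S_{o}$ with $o$ going to the cone point. In a CAT(1) space one uses the spherical cone instead. A space is \textit{locally conical} if each of its points is an apex. A \textit{cut point} is a point with disconnected complement.

\begin{theorem}
\label{fin}Let $X$ be a proper, geodesically complete CAT(0) space with connected boundary. Suppose that $X$ is covered by the interiors $B(o,\rho_{o})$ of a family of local cones, and that for each apex $o$ of this family and each $v\in S_{o}$, the set $S_{o}\setminus B(v,\frac{\pi}{2})$ is connected. Then $\partial X$ is weakly chained. The hypothesis on $S_{o}$ holds in each of the following cases:

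\begin{enumerate}
\item $(S_{o},\alpha)$ is a geodesic space;

\item $S_{o}$ has no cut points, and each of its points is the apex of a local cone of radius at least $\frac{\pi}{2}$.
\end{enumerate}
\end{theorem}

In \cite{P} it is also assumed that $X$ is locally conical and that the cover has a Lebesgue number. We need neither assumption. The same proof gives the polyhedral form of the theorem (\cite{P}, Theorem 3). Local finiteness is implicit in \cite{P}, where this form is deduced from the result for proper spaces.

\begin{theorem}
\label{poly}Let $K$ be a locally finite CAT(0) Euclidean polyhedral complex with finitely many shapes of cells and connected boundary. Suppose that the link of each vertex has more than one point, has no free faces, and has connected complement of every $\frac{\pi}{2}$-ball. Then $\partial K$ is weakly chained. The last hypothesis holds at any vertex whose link satisfies (1) or (2) above.
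\end{theorem}

\begin{example}
A branch point $x\neq x_{0}$ of a geodesically complete tree cannot be bypassed. On the other hand, glue three half-planes along a line and put $x_{0}$ in the interior of one of them. Rays branch at every point $x$ of the line. To get a bypass, join a point just beyond $x$ on each of the two rays to a point of the line that is equally close to $x$ and farther than $x$ from $x_{0}$. Lemma \ref{ridge} shows that every point inside a local cone, other than the apex, behaves in this way.
\end{example}

The proof in \cite{P} rests on a criterion from \cite{PWC} concerning ``sinks'', the local minima of the distance function on pairs of points of a metric sphere. To apply it, Plaut classifies the sinks in a local cone (\cite{P}, Proposition 17) and extracts a quantitative ``refining increment'' from the Lebesgue number. For polyhedra he also computes the spaces of directions in a cone. All of these steps are avoided here. The new step is the extremal argument for Theorem \ref{crit}. If chains of rays cannot be refined, then there is a largest radius at which two rays responsible for the failure meet, and a bypass at their meeting point produces a larger such radius. Only one point has to be bypassed, so no uniform estimate is required.

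The local ideas are older. Joining nearby points outside a ball is familiar from Bestvina-Mess (\cite{BM}), and the refinement of chains is the method of \cite{PWC}. Brady-McCammond-Meier (\cite{BMM}), extending \cite{BrM}, used Morse theory for the distance from a base point to derive semistability and higher connectivity at infinity of cocompact CAT(0) complexes from links with a $\frac{\pi}{2}$-ball removed. The bypass in Lemma \ref{apex} is essentially the curve used in \cite{P}, and Lemma \ref{ridge} takes the place of the suspension argument there (Corollary 14). The arguments for cases (1) and (2) in Lemma \ref{cases} are Plaut's, with a direct proof of the extension property that they require.

\section{Cones and bypasses}

From now on $X$ is a proper, geodesically complete CAT(0) space. We write $[x,y]$ for the geodesic from $x$ to $y$, and $\angle_{x}(y,z)$ for the angle between $[x,y]$ and $[x,z]$. Angles satisfy the triangle inequality and are at most the corresponding comparison angles (\cite{BH}, I.1.14 and II.1.7). Hence for $x\neq x_{0}$ and $p\neq x$,
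\begin{equation}
\angle_{x}(x_{0},p)\geq\tfrac{\pi}{2}\quad\Longrightarrow\quad|p|^{2}\geq|x|^{2}+d(x,p)^{2}>|x|^{2}. \label{out}
\end{equation}
Call a subset of $X$ \textit{flat} if it is isometric to a convex subset of a Euclidean space. Since geodesics in $X$ are unique, segments and angles determined by points of a flat set are the Euclidean ones.

Let $\overline{B(o,\rho)}$ be a local cone. Its embedding takes geodesics from $o$ to radial segments and preserves the angles between them, and each of these geodesics extends to length $\rho$. So the ball consists of points $tu$, with $0\leq t\leq\rho$ and $u\in S_{o}$, where $tu$ lies at distance $t$ from $o$ in the direction $u$, and
\[
d(su,tw)^{2}=s^{2}+t^{2}-2st\cos\alpha(u,w).
\]
In particular $S_{o}$ is homeomorphic to the sphere of radius $\rho$, and hence compact. It is a CAT(1) space (\cite{BH}, II.3.19), so any $u,w$ with $\alpha(u,w)<\pi$ are joined by a unique geodesic $[u,w]$. By the formula, the \textit{sector} $\{ta:0\leq t\leq\rho,\ a\in\lbrack u,w]\}$ is then isometric to a plane sector of angle $\alpha(u,w)$, and is flat. If $\alpha(u,w)=\pi$ then $[su,tw]$ passes through $o$. Thus any segment in the local cone that misses $o$ lies in the sector determined by its endpoints.

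\begin{lemma}
\label{apex}Let $o\neq x_{0}$ be the apex of a local cone and let $v\in S_{o}$ be the direction of $[o,x_{0}]$. If $H:=S_{o}\setminus B(v,\frac{\pi}{2})$ is connected, then $o$ can be bypassed.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$ the set $P:=\{\varepsilon u:u\in H\}$ is compact, connected and of diameter less than $1$. By (\ref{out}), $|p|>|o|$ for all $p\in P$. A ray through $o$ leaves $o$ in a direction at distance $\pi$ from $v$, so it meets $P$.
\end{proof}

\begin{lemma}
\label{ridge}Let $x\neq x_{0}$ be an interior point of a geodesic segment $\sigma$. If every point sufficiently near $x$ lies in a flat set containing $\sigma$, then $x$ can be bypassed.
\end{lemma}

\begin{proof}
Take $\varepsilon>0$ small, and let $q,q^{\prime}$ be the two points of $\sigma$ at distance $\varepsilon$ from $x$. By flatness,
\[
\angle_{x}(y,q)+\angle_{x}(y,q^{\prime})=\pi\quad\text{whenever }d(x,y)=\varepsilon.
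\]
Applying this with $y\in\lbrack x,x_{0}]$, we may label $q,q^{\prime}$ so that $\angle_{x}(x_{0},q^{\prime})\leq\frac{\pi}{2}$.

Now let $\xi$ be a ray through $x$ and put $y:=\xi(|x|+\varepsilon)$. Since $\angle_{x}(x_{0},y)=\pi$, we have $\angle_{x}(y,q^{\prime})\geq\frac{\pi}{2}$ and so $\angle_{x}(y,q)\leq\frac{\pi}{2}$. The triangle $xyq$ lies in a flat set, so every $p\in\lbrack y,q]$ satisfies $p\neq x$ and $\angle_{x}(y,p)\leq\frac{\pi}{2}$. Hence $\angle_{x}(x_{0},p)\geq\frac{\pi}{2}$, and $|p|>|x|$ by (\ref{out}). The point $q$ does not depend on $\xi$. For two rays through $x$, the union of the two segments $[y,q]$ is therefore a bypass contained in $\overline{B(x,\varepsilon)}$.
\end{proof}

The next lemma is needed only for the supplementary assertions of Theorems \ref{fin} and \ref{poly}.

\begin{lemma}
\label{cases}Let $o$ be the apex of a local cone. If $S_{o}$ satisfies (1) or (2) of Theorem \ref{fin}, then $H:=S_{o}\setminus B(v,\frac{\pi}{2})$ is connected for every $v\in S_{o}$.
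\end{lemma}

\begin{proof}
We first show that every non-constant geodesic from $v$ in $S_{o}$ extends to a geodesic of length $\pi$. By compactness it has a longest extension, ending at some $b$. Suppose that $\alpha(v,b)<\pi$. Then the segment $[\frac{\rho}{2}v,\frac{\rho}{2}b]$ in $X$ misses $o$ and is not radial. Prolong it slightly past $\frac{\rho}{2}b$ to a point $tw$. The longer segment still misses $o$, so it lies in the sector over $[v,w]$, where its polar angle is strictly increasing. Thus $b$ is an interior point of $[v,w]$, contrary to its choice.

In case (1), the extension property joins each point of $H$, within $H$, to a point at distance $\pi$ from $v$. Two such points are joined by a geodesic of length at most $\pi$. Each point of that geodesic is within $\frac{\pi}{2}$ of one of its ends, and so belongs to $H$.

In case (2), the extension property shows that $\overline{B(v,\frac{\pi}{2})}$ is a union of radial segments of length $\frac{\pi}{2}$ in a spherical cone. Send each point of this ball other than $v$ to the outer end of its radial segment, and fix each point of $H$. This is a continuous map of the connected set $S_{o}\setminus\{v\}$ onto $H$.
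\end{proof}

\section{Chains of rays}
\label{chains}

The boundary $\partial X$ is the set of rays with the topology of uniform convergence on bounded intervals. It is compact and metrizable. An \textit{entourage} is a symmetric neighborhood $E$ of the diagonal in $\partial X\times\partial X$, and $\xi,\eta$ are $E$\textit{-close} if $(\xi,\eta)\in E$. An $E$\textit{-chain} is a finite sequence in which consecutive terms are $E$-close. Two $E$-chains are $E$\textit{-homotopic} if one can be changed into the other, through $E$-chains, by repeatedly inserting or deleting a term other than an endpoint. Following \cite{PWC}, $\partial X$ is \textit{weakly chained} if

\begin{enumerate}
\item[(a)] for every entourage $E$, any two points are joined by an $E$-chain, and

\item[(b)] every entourage $E$ contains an entourage $F$ such that, for all $(\xi,\eta)\in F$ and all entourages $D\subset E$, the chain $\{\xi,\eta\}$ is $E$-homotopic to a $D$-chain.
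\end{enumerate}

Condition (a) holds in every connected space. To check (b) we use the entourages
\[
E_{r}:=\{(\xi,\eta):d(\xi(r),\eta(r))<1\},\qquad r>0.
\]
For $0\leq t\leq r$ the CAT(0) inequality gives $d(\xi(t),\eta(t))\leq\frac{t}{r}d(\xi(r),\eta(r))$. Hence the $E_{r}$ decrease with $r$, and every entourage contains one of them. Also, nearest point projection to the convex ball $\overline{B(x_{0},t)}$ does not increase distances (\cite{BH}, II.2.4). So if rays $\zeta,\zeta^{\prime}$ pass through points $p,p^{\prime}$, then
\begin{equation}
d(\zeta(t),\zeta^{\prime}(t))\leq d(p,p^{\prime})\quad\text{for }t\leq\min\{|p|,|p^{\prime}|\}. \label{proj}
\end{equation}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $r>0$ be so large that every $x$ with $|x|\geq r$ can be bypassed, and let $s\geq r$. Put $E:=E_{r}$ and $D:=E_{s}$. Call a pair $(\xi,\eta)\in E$ \textit{bad} if $\{\xi,\eta\}$ is not $E$-homotopic to a $D$-chain. We will show that $F:=E_{r+1}$ contains no bad pair. Since $F$ does not depend on $s$, this proves (b).

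No pair in $D$ is bad, and badness survives subdivision:
\begin{itemize}
\item[$(\ast)$] If $\zeta_{0},\dots,\zeta_{n}$ are pairwise $E$-close and $(\zeta_{0},\zeta_{n})$ is bad, then some $(\zeta_{i-1},\zeta_{i})$ is bad.
\end{itemize}
Otherwise we could insert $\zeta_{1},\dots,\zeta_{n-1}$ into $\{\zeta_{0},\zeta_{n}\}$ and then replace each consecutive pair by a $D$-chain, all by $E$-homotopies.

Suppose that $F$ contains a bad pair, and define
\[
\varphi(t):=\inf\{d(\xi(t),\eta(t)):(\xi,\eta)\text{ is bad}\}.
\]
This function is $2$-Lipschitz, and $\varphi(t)\geq1$ for $t\geq s$.

\medskip
\noindent\textit{Claim. Let $t\geq r$, and let $P$ be a connected set of diameter less than $1$ with $|p|\geq t$ for all $p\in P$. If $P$ meets both rays of a bad pair, then $\varphi(t)=0$.}
\medskip

Let $(\xi,\eta)$ be the pair and let $\delta>0$. As $P$ is connected, there are points $p_{0},\dots,p_{n}\in P$ with $n\geq1$, $p_{0}$ on $\xi$, $p_{n}$ on $\eta$ and $d(p_{i-1},p_{i})<\delta$. By geodesic completeness there are rays $\zeta_{i}$ through $p_{i}$, with $\zeta_{0}=\xi$ and $\zeta_{n}=\eta$. They are pairwise $E$-close by (\ref{proj}), so some $(\zeta_{i-1},\zeta_{i})$ is bad by $(\ast)$. Using (\ref{proj}) again, $\varphi(t)\leq d(p_{i-1},p_{i})<\delta$. This proves the claim.

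For a bad pair $(\xi,\eta)\in F$, the segment $[\xi(r+1),\eta(r+1)]$ has length less than $1$, so the claim applies to it with $t=r$. Thus $\varphi(r)=0$, and $\varphi$ has a largest zero $c\geq r$.

Choose bad pairs $(\xi_{k},\eta_{k})$ with $d(\xi_{k}(c),\eta_{k}(c))\rightarrow0$. By compactness we may assume that $\xi_{k}\rightarrow\xi_{\infty}$ and $\eta_{k}\rightarrow\eta_{\infty}$. Then $\xi_{\infty}(c)=\eta_{\infty}(c)=:x$. For large $k$ the four rays $\xi_{k},\xi_{\infty},\eta_{\infty},\eta_{k}$ are pairwise $E$-close, because at time $c$ they are all near $x$. Moreover $(\xi_{k},\xi_{\infty})$ and $(\eta_{\infty},\eta_{k})$ lie in $D$. By $(\ast)$, the pair $(\xi_{\infty},\eta_{\infty})$ is bad.

Let $P$ be a bypass at $x$ for these two rays. Since $P$ is compact, $t:=\min_{p\in P}|p|$ is greater than $c$. The claim gives $\varphi(t)=0$, contradicting the choice of $c$.
\end{proof}

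\begin{proof}[Proof of Theorem \ref{fin}]
Let $x\neq x_{0}$, and choose a member $B(o,\rho_{o})$ of the cover containing $x$. If $x=o$, then $x$ can be bypassed by Lemma \ref{apex}. Otherwise $x$ is an interior point of a radial segment $\sigma$ of length $\rho_{o}$. For $y$ near $x$ the segment $[x,y]$ lies in the local cone and misses $o$, so $y$ and $\sigma$ lie in a common sector. Then $x$ can be bypassed by Lemma \ref{ridge}. By Theorem \ref{crit}, $\partial X$ is weakly chained. The assertion about (1) and (2) is Lemma \ref{cases}.
\end{proof}

\begin{remark}
The first assertion of Theorem \ref{fin} used only one $\frac{\pi}{2}$-ball in each $S_{o}$, the one centered at the direction of $x_{0}$, and only for apexes outside a bounded set. If the local cones are modeled on cones of curvature $k<0$, the proof is the same, with hyperbolic sectors in place of Euclidean ones.
\end{remark}

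\section{Polyhedral complexes}

We use three standard facts about a CAT(0) Euclidean polyhedral complex $K$ with finitely many shapes. It is a complete geodesic space (\cite{BH}, I.7.50), and hence proper when it is locally finite. Each point is the apex of a local cone, whose space of directions is the link with its metric truncated at $\pi$ (\cite{BH}, I.7.39). Finally, if $K$ has no free faces then it is geodesically complete (\cite{BH}, II.5.8 and II.5.10). Here a face is \textit{free} if exactly one cell of higher dimension contains it.

\medskip
\begin{proof}[Proof of Theorem \ref{poly}]
A free vertex of $K$ would have a one-point link, and a free face of positive dimension would give a free face in the link of any of its vertices. So $K$ is proper and geodesically complete. Each vertex other than $x_{0}$ can be bypassed by Lemma \ref{apex}.

The closed cells of $K$ are flat. Indeed, the interior of a straight segment in a cell lies in a single open cell, along which $K$ is locally the product of that open cell and a cone. The segment is therefore a local geodesic, and hence a geodesic (\cite{BH}, II.1.4). Now if $x\neq x_{0}$ is not a vertex, it is an interior point of a segment $\sigma$ in the open cell containing it, and every point near $x$ lies in a closed cell containing $\sigma$. So $x$ can be bypassed by Lemma \ref{ridge}. Theorem \ref{crit} and Lemma \ref{cases} finish the proof.
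\end{proof}

\begin{thebibliography}{99}

\bibitem{BM}M. Bestvina and G. Mess, The boundary of negatively curved groups, J. Amer. Math. Soc. 4 (1991), 469--481.

\bibitem{BMM}N. Brady, J. McCammond and J. Meier, Local-to-asymptotic topology for cocompact CAT(0) complexes, Topology Appl. 131 (2003), 177--188.

\bibitem{BrM}N. Brady and J. Meier, Connectivity at infinity for right angled Artin groups, Trans. Amer. Math. Soc. 353 (2001), 117--132.

\bibitem{BH}M. Bridson and A. Haefliger, \textit{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{CK}C. Croke and B. Kleiner, Spaces with nonpositive curvature and their ideal boundaries, Topology 39 (2000), 549--556.

\bibitem{GS}R. Geoghegan and E. Swenson, On semistability of CAT(0) groups, Groups Geom. Dyn. 13 (2019), 695--705.

\bibitem{L}B. LaBuz, Uniformly joinable, locally uniformly joinable, and weakly chained uniform spaces, arXiv:2101.07656.

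\bibitem{Mi}M. Mihalik, A manual for ends, semistability and simple connectivity at infinity for groups and spaces, arXiv:2507.17060.

\bibitem{PWC}C. Plaut, Weakly chained spaces, arXiv:2001.03112.

\bibitem{P}C. Plaut, On boundaries of geodesically complete CAT(0) spaces, arXiv:2102.00260.

\bibitem{Sh}S. Shepherd, Semistability of cubulated groups, arXiv:2203.11244.

\bibitem{SW}G. A. Swarup, On the cut point conjecture, Electron. Res. Announc. Amer. Math. Soc. 2 (1996), 98--100.

\end{thebibliography}

\end{document}
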